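\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A trichotomy for operators on $H^p$]{Strict singularity and a trichotomy for operators on $H^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rigidity known for Volterra-type operators and composition operators is shared by every linear operator that is bounded on two Hardy spaces $H^q$ and $H^r$, where $0<q<1$ and $q<r<\infty$. On $H^p$, $q<p<r$, such an operator is compact, or it fixes a copy of $\ell^p$ and factors through an $\ell^p$-sum of finite-dimensional spaces, or it fixes a copy of the whole space $H^p$. The alternative does not depend on $p$. For $0<p<1$ we show that an arbitrary operator on $H^p$ which fixes a copy of $\ell^2$ fixes a copy of $H^p$. We also obtain that weak compactness and compactness agree for all operators on $H^1$ that extend boundedly to some $H^q$ with $q<1$.
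\end{abstract}
\maketitle

\section{Introduction}

Let $g$ be analytic in the unit disc $\D$ and let $\varphi$ be an analytic self-map of $\D$. They induce the Volterra-type operator and the composition operator
$$T_gf(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta,\qquad C_\varphi f(z)=f(\varphi(z)),\qquad z\in\D.$$
By Littlewood's subordination principle, $C_\varphi$ is bounded on each Hardy space $H^p$, $0<p<\infty$. The work of Ch.\ Pommerenke \cite{Pom}, A.\ Aleman and A.\ G.\ Siskakis \cite{AS}, and Aleman and J.\ Cima \cite{AC} shows that $T_g$ is bounded on these spaces exactly when $g\in BMOA$.

An operator \emph{fixes a copy} of a space $Y$ if it is bounded below on a closed subspace isomorphic to $Y$. It is \emph{strictly singular}, in the sense of T.\ Kato, if it fixes no infinite-dimensional space. Although $H^p$, $p\neq2$, carries non-compact strictly singular operators, none has been found in the two classes above. S.\ Miihkinen \cite{Mii} proved that a non-compact $T_g$ fixes a copy of $\ell^p$ in $H^p$, $1\le p<\infty$, and it was shown in \cite{MNST} that $T_g$ never fixes a copy of $\ell^2$ if $p\ne2$. For the same exponents, J.\ Laitila, P.\ J.\ Nieminen, E.\ Saksman and H.-O.\ Tylli \cite{LNST} found a trichotomy: $C_\varphi$ is compact, or fixes $\ell^p$ but not $\ell^2$, or fixes both. In the last case it fixes $L^p$ if $p>1$. See \cite{LiMN} for weighted composition operators and \cite{SL} for composition operators between different Hardy spaces.

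The proofs of these results use the explicit form of the operator. We show that this form is irrelevant. The whole pattern is forced by boundedness on a range of Hardy spaces that reaches below the exponent $1$.

Let $Z_p$ be the $\ell^p$-sum of the finite-dimensional dyadic Hardy spaces, defined in Section 2. Every infinite-dimensional closed subspace of $Z_p$ contains a copy of $\ell^p$, and for $p>1$ the space $Z_p$ is isomorphic to $\ell^p$.

\begin{theorem}\label{main}
Let $0<q<1$ and $q<r<\infty$, and let $T$ be any linear operator that is bounded on $H^q$ and on $H^r$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] For every $p\in(q,r)$, the operator $T\colon H^p\to H^p$ is compact.
\item[(ii)] For every $p\in(q,r)$, the operator $T\colon H^p\to H^p$ fixes a copy of $\ell^p$ and factors through $Z_p$. In particular, it fixes no copy of $\ell^2$ if $p\neq2$.
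\item[(iii)] For every $p\in(q,r)$, the operator $T\colon H^p\to H^p$ fixes a copy of $H^p$.
\end{enumerate}
Case \textup{(iii)} occurs if and only if $T\colon H^r\to H^q$ is not compact.
\end{theorem}

The hypothesis is preserved by sums and products. Thus the theorem covers the entire algebra generated by the operators $T_g$, $C_\varphi$ and multiplications, whatever cancellation takes place (Corollary \ref{algebra}). For $p>1$ it also determines the closed ideal generated by $T$ (Corollary \ref{ideals}).

The closest general result is the extrapolation theorem of F.\ L.\ Hern\'andez, E.\ M.\ Semenov and P.\ Tradacete \cite[Theorem 3.3]{HST}, whose relevance was noted in \cite{Mii,LNST}. For an operator bounded on $L^q$ and $L^r$, $1<q<r<\infty$, it identifies strict singularity with compactness on the intermediate spaces. No trichotomy holds in that range. Indeed, Paley's projection
$$f\mapsto\sum_{k\ge0}\hat f(2^k)z^{2^k}$$
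is bounded on $H^p$ for all $1\le p<\infty$, and its range is a copy of $\ell^2$. For $p\ne2$ it satisfies none of the three alternatives. So the condition $q<1$ in Theorem \ref{main} cannot be weakened to $q\le1$.

Below the exponent $1$, the dichotomy behind (ii) and (iii) holds for all operators.

\begin{theorem}\label{below}
Let $0<p<1$. Every bounded operator on $H^p$ either factors through $Z_p$ or fixes a copy of $H^p$, and not both. Consequently:
\begin{enumerate}
\item[(a)] An operator on $H^p$ is strictly singular if and only if it fixes no copy of $\ell^p$.
\item[(b)] An operator on $H^p$ fixes a copy of $\ell^2$ if and only if it fixes a copy of $H^p$. The operators that do neither form a closed ideal.
\item[(c)] A complemented subspace of $H^p$ either contains a copy of $H^p$ or is isomorphic to a complemented subspace of $Z_p$.
\end{enumerate}
\end{theorem}

This is a Hardy space counterpart of N.\ J.\ Kalton's theorem \cite{Kal} that every non-zero operator on $L^p$, $0<p<1$, fixes a copy of $L^p$. Part (a) corresponds to the theorem of L.\ Weis \cite{Weis} that, for $1<p<\infty$, an operator on $L^p$ is strictly singular if it fixes neither $\ell^p$ nor $\ell^2$. In \cite[Remarks 2.3]{LNST} it is observed that no version of Weis's theorem seemed to be known on $H^p$ for $p<1$, and a trichotomy in this range is described as apparently out of reach even for composition operators.

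For $p=1$ no exponent larger than $p$ is needed.

\begin{theorem}\label{one}
Let $T$ be bounded on $H^1$ and on $H^q$ for some $0<q<1$. Then $T\colon H^1\to H^1$ is compact, or fixes a copy of $\ell^1$ and factors through $Z_1$, or fixes a copy of $H^1$. In particular, compactness, weak compactness and strict singularity of $T$ on $H^1$ are equivalent.
\end{theorem}

The equivalence of weak compactness and compactness on $H^1$ is due to D.\ Sarason \cite{Sar} for $C_\varphi$, and was proved in \cite{LMN} for $T_g$. Problem 4.3(2) of \cite{LNST} asks for an analogue on $H^1$ of the result that $C_\varphi$ fixes $L^p$ when $|\varphi|=1$ on a boundary set of positive measure. Y.\ Shi and S.\ Li \cite{SL} recently showed that such an operator fixes the spaces $L^s$, $1<s\le2$. By Corollary \ref{algebra}, it fixes $H^1$ itself, and hence a copy of every closed subspace of $H^1$.

\section{Preliminaries}

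This section describes the dyadic model of the Hardy spaces and three standard tools for working in it.

For $0<p<\infty$, the space $H^p$ consists of the analytic functions $f$ in $\D$ with
$$\|f\|_p^p=\sup_{0<\rho<1}\int_\T|f(\rho\zeta)|^p\,dm(\zeta)<\infty,$$
where $m$ is normalized arc length on $\T=\partial\D$. If $q<r$, an operator is bounded on $H^q$ and $H^r$ when it is bounded on $H^q$ and its restriction maps $H^r$ boundedly into itself. We write $|A|$ for the Lebesgue measure of $A\subset[0,1]$. Constants hidden in $\lesssim$ may depend on the exponents and on the operator, but not on the vectors involved.

Let $\cD_n$ be the set of half-open dyadic subintervals of $[0,1)$ of length $2^{-n}$, and let $\cD=\bigcup_{n\ge0}\cD_n$. The two halves of $K\in\cD$ are $K'$ and $K''$. For a family $x=(x_I)_{I\in\cD}$ of complex numbers put
$$Sx=\Big(\sum_{I\in\cD}|x_I|^2\1_I\Big)^{1/2},\qquad \|x\|_p=\|Sx\|_{L^p[0,1)}.$$
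The dyadic Hardy space is $X_p=\{x:\|x\|_p<\infty\}$. The support of $x$ is the set $\{I:x_I\ne0\}$, and vectors with disjoint supports are called \emph{disjoint}. We have $S(x+y)\le Sx+Sy$, and $(S(x+y))^2=(Sx)^2+(Sy)^2$ if $x$ and $y$ are disjoint. The functional $\|\cdot\|_p^{\min(p,1)}$ is subadditive, and
\begin{equation}\label{coord}
|x_I|\le|I|^{-1/p}\|x\|_p .
\end{equation}

The unit vectors are denoted by $e_I$. For pairwise disjoint intervals $I_n$ the vectors $|I_n|^{-1/p}e_{I_n}$ span $\ell^p$, and the vectors $\rho_n=\sum_{I\in\cD_n}e_I$ span $\ell^2$. Let $P_n$ be the projection onto the coordinates $I$ with $|I|>2^{-n}$, and let $Q_n=\mathrm{Id}-P_n$. Then $P_nx\to x$ in $X_p$ for each $x\in X_p$. Let $R_K$ be the projection onto the coordinates $I\subset K$, so that $Q_n=\sum_{K\in\cD_n}R_K$.

The isomorphism between $H^p$ and $X_p$ is due to B.\ Maurey \cite{Mau} for $p=1$; see \cite{Woj} for $p<1$. We need it in the following simultaneous form.

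\begin{theorem}\label{model}
For each $0<q<1$ there is an isomorphism of $H^q$ onto $X_q$ which restricts to an isomorphism of $H^p$ onto $X_p$ for every $p\in[q,\infty)$.
\end{theorem}

This is a restatement of the wavelet characterization of Hardy spaces. The real-variable Hardy space $F^0_{p,2}(\T)$ consists of the distributions $F$ for which
$$F_+(z)=\sum_{k\ge0}\hat F(k)z^k\quad\text{and}\quad F_-(z)=\sum_{k\ge0}\hat F(-k-1)z^k$$
belong to $H^p$. Hence $F\mapsto F_+(z^2)+zF_-(z^2)$ maps it isomorphically onto $H^p$. Fix periodized orthonormal Daubechies wavelets $\psi_I$, $I\in\cD$, whose smoothness is large enough in terms of $q$. By \cite[Section 1.3]{Tri}, the map
$$F\mapsto\big(\hat F(0),(|I|^{-1/2}\langle F,\psi_I\rangle)_{I\in\cD}\big)$$
is an isomorphism of $F^0_{p,2}(\T)$ onto $\C\oplus X_p$ for all $p\in[q,\infty)$. Finally, the summand $\C$ is absorbed by shifting the coordinates along the chain $[0,2^{-n})$, $n\ge0$. None of these maps depends on $p$.

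We define
$$Z_p=\Big(\bigoplus_{n\ge1}P_nX_p\Big)_{\ell^p}.$$
The $\ell^p$-sum of any sequence of finite-dimensional coordinate subspaces of $X_p$ is isometric to a complemented subspace of $Z_p$. For $p>1$, unconditionality of the Haar system makes $P_nX_p$ uniformly isomorphic to the mean-zero subspace of $\ell^p_{2^n}$. So $Z_p$ is isomorphic to a complemented subspace of $\ell^p$, and therefore to $\ell^p$.

For all $p$, a gliding hump argument shows that each infinite-dimensional closed subspace of $Z_p$ contains a copy of $\ell^p$. If an operator factors through $Z_p$, then every space that it fixes embeds in $Z_p$. For $p\ne2$ it therefore fixes neither $\ell^2$ nor $X_p$.

The first tool is a stopping time decomposition.

\begin{lemma}\label{cut}
Given $x\in X_p$ and $\lambda>0$, there are disjoint vectors $x^\flat$ and $x^\sharp$ with $x=x^\flat+x^\sharp$ and
$$Sx^\flat\le\min(Sx,\lambda),\qquad Sx^\sharp\le\1_{\{Sx>\lambda\}}Sx.$$
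\end{lemma}
\begin{proof}
Let $x^\flat$ be the restriction of $x$ to those $I$ for which $\sum_{L\supseteq I}|x_L|^2\le\lambda^2$. Among the dyadic intervals containing a given point, these form an initial segment, so $Sx^\flat\le\lambda$. Every other interval is contained in $\{Sx>\lambda\}$.
\end{proof}

We refer to this as \emph{cutting $x$ at height $\lambda$}. It gives the Marcinkiewicz interpolation theorem on our scale.

\begin{lemma}\label{interp}
Let $0<s<p<t<\infty$. An operator bounded on $X_s$ and $X_t$ is bounded on $X_p$. If operators $U_n$ are uniformly bounded on $X_s$ and $X_t$ and tend to zero in norm on one of these spaces, then they tend to zero in norm on $X_p$.
\end{lemma}
\begin{proof}
Let $U$ have norms $M_s$ and $M_t$, and let $\gamma,\tau>0$. Cutting $x$ at height $\gamma\tau$ gives
$$|\{SUx>2\tau\}|\le\frac{M_t^t}{\tau^t}\int\min(Sx,\gamma\tau)^t+\frac{M_s^s}{\tau^s}\int_{\{Sx>\gamma\tau\}}(Sx)^s.$$
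Integration against $\tau^{p-1}d\tau$ yields
$$\|Ux\|_p^p\le C_{s,p,t}\,(M_t^t\gamma^{t-p}+M_s^s\gamma^{s-p})\|x\|_p^p.$$
Both claims follow, since $\gamma$ is arbitrary.
\end{proof}

The last tool is the disjointification lemma of Kadec and Pe{\l}czy\'nski \cite{KP}. Regard $X_p$ as a subspace of $L^p([0,1);\ell^2(\cD))$ through $x\mapsto(x_I\1_I)_I$. A sequence in this space that tends to zero in measure has a subsequence which is an arbitrarily small perturbation of functions living on disjoint subsets of $[0,1)$. This gives the following statement.

\begin{lemma}\label{KP}
Let $0<p<\infty$, and let $(y_n)$ be bounded in $X_p$ with $\liminf\|y_n\|_p>0$. If $Sy_n\to0$ in measure, then a subsequence of $(y_n)$ is equivalent to the unit vector basis of $\ell^p$. For $p\ge1$ it can be chosen with complemented closed span.
\end{lemma}

\section{Main result}

By Theorem \ref{model} we may work in $X_p$ instead of $H^p$. Throughout this section, $0<q<1$ and $T$ is a bounded operator on $X_q$ with norm $M$.

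Let $\cA$ be the algebra of finite unions of dyadic intervals. A sequence $(b_n)$ of finitely supported vectors is \emph{admissible on} $A\in\cA$ if
$$Sb_n\le\1_A\quad\text{and}\quad b_n=Q_nb_n\qquad\text{for all }n.$$
When $A=[0,1)$ we simply say admissible. Subsequences of admissible sequences are admissible. We call $T$ \emph{thin} if $STb_n\to0$ in measure for every admissible sequence, and \emph{thick} otherwise.

The main step is to show that a thick operator fixes $X_p$. We find a point map $\sigma$ such that $T$ sends suitable vectors living on a set $A$ to vectors whose square function is large on $\sigma^{-1}(A)$. In this weak sense, every thick operator dominates a composition operator. The idea that $q$-summability with $q<1$ produces atoms comes from Kalton's representation of operators on $L^q$ \cite{Kal}. That representation does not apply here, since operators on $H^q$ need not extend to $L^q$. In its place we use a subadditive set function made of weak limits of square functions. Taking maxima over fine partitions is an idea of Enflo and Starbird \cite{ES}, and the final block construction is of the type used by Gamlen and Gaudet \cite{GG}. Thin operators are treated afterwards.

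We first check that $T$ moves admissible sequences to remote coordinates.

\begin{lemma}\label{hump}
Let $T$ be bounded on $X_p$, where $p\ge q$, and let $(b_n)$ be admissible. Then $Tb_n\to0$ coordinatewise. Moreover, there are finitely supported vectors $y_n$ such that $\|Tb_n-y_n\|_p\to0$ and, for each $k$, $P_ky_n=0$ for all large $n$.
\end{lemma}
\begin{proof}
We have $b_n=\sum_{K\in\cD_n}R_Kb_n$ and $\|R_Kb_n\|_q\le|K|^{1/q}$. By \eqref{coord},
$$|(Tb_n)_I|\le|I|^{-1/q}\sum_{K\in\cD_n}\|TR_Kb_n\|_q\le M|I|^{-1/q}\,2^{n(1-1/q)}\to0.$$
Hence $\|P_{k_n}Tb_n\|_p\to0$ if $k_n\to\infty$ slowly enough. Take $y_n=(P_{l_n}-P_{k_n})Tb_n$ with $l_n>k_n$ so large that $\|Q_{l_n}Tb_n\|_p<1/n$.
\end{proof}

We call $(y_n)$ a \emph{companion} of $(b_n)$ in $X_p$. For large $n$, the supports of $b_n$ and $y_n$ avoid any prescribed finite set.

For $A\in\cA$, let $\cV(A)$ be the set of measurable functions $v\colon[0,1)\to[0,1]$ for which some sequence $(b_n)$, admissible on $A$, satisfies
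$$(v-STb_n)_+\to0\quad\text{in measure}.$$
Such a sequence is a \emph{witness} for $v$.

\begin{lemma}\label{V}
Let $A,B\in\cA$.
\begin{enumerate}
\item[(i)] If $v\in\cV(A)$, then $\int v^q\le M^q|A|$.
\item[(ii)] The set $\cV(A)$ is closed under convergence in measure. If $v\in\cV(A)$ and $0\le u\le v$, then $u\in\cV(A)$.
\item[(iii)] If $A\cap B=\emptyset$, $u\in\cV(A)$ and $v\in\cV(B)$, then $\max(u,v)\in\cV(A\cup B)$.
\item[(iv)] If $(b_n)$ is admissible on $A$ and $\min(1,STb_n)\to v$ weakly in $L^2$, then $v\in\cV(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(i)} For a witness $(b_n)$ we have $\int v^q\le M^q|A|+\int(v-STb_n)_+^q$. The last integral tends to zero by bounded convergence.

\textbf{(ii)} Let $v_n\in\cV(A)$ tend to $v$ in measure. From a witness for $v_n$ pick a term $b_n$ with $b_n=Q_nb_n$ and $|\{v_n-STb_n>1/n\}|<1/n$. Then $(b_n)$ is a witness for $v$. The second claim is clear.

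\textbf{(iii)} Let $(b_n)$ and $(c_n)$ be witnesses for $u$ and $v$, with companions $(y_n)$ and $(z_n)$ in $X_q$. Choose $k_n\ge n$ so that $z_{k_n}$ is disjoint from $y_n$. The sequence $(b_n+c_{k_n})$ is admissible on $A\cup B$. It is a witness for $\max(u,v)$, because $T(b_n+c_{k_n})-(y_n+z_{k_n})\to0$ in $X_q$ and
$$S(y_n+z_{k_n})\ge\max(Sy_n,Sz_{k_n}).$$

\textbf{(iv)} Let $(y_n)$ be a companion in $X_q$. After passing to a subsequence, the $b_n$ are pairwise disjoint, the $y_n$ are pairwise disjoint, and $\sum_n\|Tb_n-y_n\|_q^q<\infty$. Then
$$d_N=\sum_{n\ge N}S(Tb_n-y_n)\to0\quad\text{in }L^q.$$
By Mazur's theorem there are finite convex combinations
$$g_N=\sum_{n\ge N}\lambda_{N,n}\min(1,STb_n)$$
that converge to $v$ in $L^2$. Put $c_N=\sum_{n\ge N}\lambda_{N,n}^{1/2}b_n$. By disjointness, $(c_N)$ is admissible on $A$. The Cauchy--Schwarz inequality and the disjointness of the $y_n$ give
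$$g_N\le\sum_{n\ge N}\lambda_{N,n}Sy_n+d_N\le S\Big(\sum_{n\ge N}\lambda_{N,n}^{1/2}y_n\Big)+d_N\le STc_N+2d_N.$$
So $(c_N)$ is a witness for $v$.
\end{proof}

We can now construct the point map. This is where $q<1$ is essential.

\begin{proposition}\label{sigma}
Suppose that $T$ is thick. Then there are $\delta>0$, a set $E\subset[0,1)$ of positive measure, a measurable map $\sigma\colon E\to[0,1]$ and a bounded Borel function $h\ge0$ such that
\begin{enumerate}
\item[(i)] $|\sigma^{-1}(B)|=\int_Bh$ for every Borel set $B\subset[0,1]$;
\item[(ii)] $\delta\1_{\sigma^{-1}(A)}\in\cV(A)$ for every $A\in\cA$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an admissible sequence $(b_n)$ with $\inf_n\int\min(1,STb_n)>0$. By a diagonal argument we may assume that, for each $K\in\cD$,
$$\min(1,STR_Kb_n)\to v_K\quad\text{weakly in }L^2.$$
Then $\int v_{[0,1)}>0$. Since $(R_Kb_n)$ is admissible on $K$, Lemma \ref{V}(iv) gives $v_K\in\cV(K)$. For large $n$ we have $R_Kb_n=R_{K'}b_n+R_{K''}b_n$. Both $S$ and $t\mapsto\min(1,t)$ are subadditive, and weak limits preserve inequalities. Therefore
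\begin{equation}\label{subadd}
v_K\le v_{K'}+v_{K''}\quad\text{a.e.}
\end{equation}
By Lemma \ref{V}(i), $\int\sum_{L\in\cD_k}v_L^q\le M^q$ for all $k$. Fatou's lemma shows that
$$\Lambda=\liminf_{k\to\infty}\sum_{L\in\cD_k}v_L^q<\infty\quad\text{a.e.}$$

Fix a point at which $\Lambda$ is finite and all the inequalities \eqref{subadd} hold. Write $\cD_k(K)=\{L\in\cD_k:L\subset K\}$. By \eqref{subadd}, the sums $\sum_{L\in\cD_k(K)}v_L$ increase with $k$ to a limit $\mu_K$, and $\mu_K\le\Lambda$ because $v_L\le v_L^q$. We have $v_K\le\mu_K$ and $\mu_K=\mu_{K'}+\mu_{K''}$. In particular,
$$0\le\max_{L\in\cD_k}(\mu_L-v_L)\le\mu_{[0,1)}-\sum_{L\in\cD_k}v_L\to0.$$
The numbers $\max_{L\in\cD_k(K)}\mu_L$ decrease with $k$. It follows that the limit
$$w_K=\lim_{k\to\infty}\ \max_{L\in\cD_k(K)}v_L$$
exists. It satisfies
\begin{equation}\label{maxrule}
w_K=\max(w_{K'},w_{K''}).
\end{equation}
Moreover,
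$$v_{[0,1)}\le\sum_{L\in\cD_k}v_L\le\Big(\max_{L\in\cD_k}v_L\Big)^{1-q}\sum_{L\in\cD_k}v_L^q,$$
so that $v_{[0,1)}\le w_{[0,1)}^{1-q}\Lambda$.

Thus the functions $w_K$ are defined almost everywhere, and for some $\delta>0$ the set $E=\{w_{[0,1)}\ge\delta\}$ has positive measure. Parts (iii) and (ii) of Lemma \ref{V} give $w_K\in\cV(K)$. Define sets $E_K$ recursively by
$$E_{[0,1)}=E,\qquad E_{K'}=E_K\cap\{w_{K'}\ge\delta\},\qquad E_{K''}=E_K\setminus E_{K'}.$$
By \eqref{maxrule} and induction, $w_K\ge\delta$ on $E_K$. Lemma \ref{V} now yields
\begin{equation}\label{EK}
\delta\1_{E_K}\in\cV(K),\qquad |E_K|\le(M/\delta)^q|K|.
\end{equation}

For $t\in E$, the intervals $K$ with $t\in E_K$ form a decreasing chain with one member in each generation. Let $\sigma(t)$ be the limit of their left endpoints. Then $\sigma$ is measurable and maps $E_K$ into the closure of $K$. The preimage of a point is covered by two sets $E_K$ of each generation, so it is null by \eqref{EK}. Hence $\sigma^{-1}(K)=E_K$ up to a null set. The second part of \eqref{EK} gives (i), with $h\le(M/\delta)^q$. The first part and Lemma \ref{V}(iii) give (ii).
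\end{proof}

The map $\sigma$ lets us reproduce a full dyadic tree on both sides of $T$.

\begin{theorem}\label{thick}
Suppose that $T$ is thick and bounded on $X_p$, where $q\le p<\infty$. Then $T\colon X_p\to X_p$ fixes a copy of $X_p$.
\end{theorem}
\begin{proof}
Take $\delta$, $\sigma$ and $h$ from Proposition \ref{sigma}. Since $\int h=|E|>0$, there is $\eta>0$ such that $F=\{h\ge\eta\}$ has positive measure. By repeated halving, choose Borel sets $F_I$, $I\in\cD$, such that $F_{[0,1)}=F$, each $F_I$ is the disjoint union of $F_{I'}$ and $F_{I''}$, and $|F_I|=|I||F|$. Put $G_I=\sigma^{-1}(F_I)$. For finitely supported $a=(a_I)$ we have
\begin{equation}\label{trees}
\Big\|\Big(\sum_I|a_I|^2\1_{F_I}\Big)^{1/2}\Big\|_p^p=|F|\,\|a\|_p^p,\qquad
\Big\|\Big(\sum_I|a_I|^2\1_{G_I}\Big)^{1/2}\Big\|_p^p\ge\eta|F|\,\|a\|_p^p.
\end{equation}
The equality holds because the functions $\1_{F_I}$, with the normalized measure on $F$, have the same joint distribution as the functions $\1_I$. The inequality then follows from Proposition \ref{sigma}(i).

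Let $\theta=\min(p,1)$ and $\kappa=\delta^\theta(\eta|F|)^{\theta/p}$. Choose $\varepsilon_I>0$ with $\sum_I(\varepsilon_I|I|^{-1/p})^\theta\le\kappa/4$. By \eqref{coord},
\begin{equation}\label{errors}
\sum_I(\varepsilon_I|a_I|)^\theta\le\frac\kappa4\|a\|_p^\theta .
\end{equation}

We claim that there are pairwise disjoint vectors $b_I$ and pairwise disjoint vectors $y_I$, all finitely supported, such that each of the functions
$$f_I=(Sb_I-\1_{F_I})_+,\qquad g_I=(\delta\1_{G_I}-Sy_I)_+,\qquad d_I=S(Tb_I-y_I)$$
has $L^p$-norm less than $\varepsilon_I$. Enumerate $\cD$ and proceed by induction. Given $I$, choose $A\in\cA$ with $|A\triangle F_I|$ very small. As $h$ is bounded, $|\sigma^{-1}(A)\triangle G_I|$ is then as small as we wish. Take a witness $(b_n)$ for $\delta\1_{\sigma^{-1}(A)}\in\cV(A)$ and a companion $(y_n)$ in $X_p$. Then $Sb_n\le\1_A$ and $\|Tb_n-y_n\|_p\to0$. The functions $(\delta\1_{\sigma^{-1}(A)}-Sy_n)_+$ are uniformly bounded and tend to zero in measure, hence in $L^p$. For large $n$ the supports of $b_n$ and $y_n$ avoid those of all vectors chosen earlier. So we can take $b_I=b_n$ and $y_I=y_n$, which proves the claim.

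Define $Ja=\sum_Ia_Ib_I$ for finitely supported $a$. Since the $b_I$ are disjoint,
$$SJa=\Big(\sum_I|a_I|^2(Sb_I)^2\Big)^{1/2}\le\Big(\sum_I|a_I|^2\1_{F_I}\Big)^{1/2}+\sum_I|a_I|f_I.$$
By \eqref{trees} and \eqref{errors}, $J$ extends to a bounded operator on $X_p$. Since the $y_I$ are disjoint,
$$\delta\Big(\sum_I|a_I|^2\1_{G_I}\Big)^{1/2}\le S\Big(\sum_Ia_Iy_I\Big)+\sum_I|a_I|g_I\le STJa+\sum_I|a_I|(d_I+g_I).$$
Using \eqref{trees} and \eqref{errors} again, we obtain
$$\kappa\|a\|_p^\theta\le\|TJa\|_p^\theta+\frac\kappa2\|a\|_p^\theta.$$
Consequently $\|a\|_p\lesssim\|TJa\|_p\lesssim\|Ja\|_p\lesssim\|a\|_p$ for all $a\in X_p$. Thus $J(X_p)$ is a copy of $X_p$ on which $T$ is bounded below.
\end{proof}

We turn to thin operators. An exponent $p\ge q$ will be called \emph{regular} if $T$ is bounded on $X_p$ and, in case $p\ge2$, also on $X_r$ for some $r>p$. Put
$$\alpha_n(p)=\sup\{\|Tb\|_p: Sb\le1,\ b=Q_nb\}.$$

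\begin{lemma}\label{thin}
Suppose that $T$ is thin.
\begin{enumerate}
\item[(i)] If $p>q$ and $\eta>0$, then
$$\sup\big\{|\{STx>\eta\}|:\|x\|_p\le1,\ x=Q_nx\big\}\to0\quad\text{as }n\to\infty.$$
\item[(ii)] If $p$ is regular, then $\alpha_n(p)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(i)} Let $\beta_n(\eta)$ be the supremum of $|\{STb>\eta\}|$ over all $b=Q_nb$ with $Sb\le1$. Since $TP_kb\to Tb$ in $X_q$, it suffices to take finitely supported $b$ here. Thinness therefore gives $\beta_n(\eta)\to0$ for each $\eta>0$. Cut $x$ at height $\lambda$. Then $\|x^\sharp\|_q^q\le\lambda^{q-p}$, and so
$$|\{STx>\eta\}|\le\beta_n\Big(\frac{\eta}{2\lambda}\Big)+\Big(\frac{2M}\eta\Big)^q\lambda^{q-p}.$$
Let first $n\to\infty$ and then $\lambda\to\infty$.

\textbf{(ii)} The numbers $\alpha_n(p)$ decrease. If their limit is positive, there is an admissible sequence with $\inf\|Tb_n\|_p>0$, while $STb_n\to0$ in measure. For $p\ge2$ this is impossible, because $(STb_n)$ is bounded in $L^r$ for some $r>p$. Let $p<2$. By Lemma \ref{KP} we may assume that the $b_n$ are disjoint and that $(Tb_n)$ is equivalent to the basis of $\ell^p$. Then
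$$k^{1/p}\lesssim\|T(b_1+\dots+b_k)\|_p\lesssim\|b_1+\dots+b_k\|_p\le k^{1/2}$$
for all $k$, which is a contradiction.
\end{proof}

A thin operator can thus be non-compact only on vectors that concentrate on small sets. These vectors take over the role of the test functions in \cite{Mii,LNST}.

\begin{proposition}\label{ellp}
Suppose that $T$ is thin, $p>q$ is regular, and $T$ is not compact on $X_p$. Then $T\colon X_p\to X_p$ fixes a copy of $\ell^p$. For $p\ge1$, the copy can be chosen with complemented image.
\end{proposition}
\begin{proof}
The norms of $TQ_n$ on $X_p$ decrease, and their limit is positive because $TP_n$ has finite rank. Choose $x_n=Q_nx_n$ with $\|x_n\|_p=1$ and $\inf\|Tx_n\|_p>0$. By Lemma \ref{thin}(ii), there are $\lambda_n\to\infty$ with $\lambda_n\alpha_n(p)\to0$. Cut $x_n$ at height $\lambda_n$. Then $\|Tx_n^\flat\|_p\to0$, so the norms of $Tx_n^\sharp$ and $x_n^\sharp$ are eventually bounded away from zero. The function $Sx_n^\sharp$ vanishes outside a set of measure at most $\lambda_n^{-p}$, and $STx_n^\sharp\to0$ in measure by Lemma \ref{thin}(i). Two applications of Lemma \ref{KP} give a subsequence along which both $(x_n^\sharp)$ and $(Tx_n^\sharp)$ are equivalent to the basis of $\ell^p$, the latter with complemented span if $p\ge1$.
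\end{proof}

It remains to factor thin operators. The blocking technique below is that of W.\ B.\ Johnson's work on operators into $L^p$ \cite{Joh}; compare also \cite{MS} for projections on $H^1$. We use the following observation twice. For any sets $A_k$, each point lies in at most two of the sets
\begin{equation}\label{Bk}
B_k=A_k\setminus\bigcup_{j\ge k+2}A_j.
\end{equation}

\begin{proposition}\label{factor}
If $T$ is thin and $p$ is regular, then $T\colon X_p\to X_p$ factors through $Z_p$.
\end{proposition}
\begin{proof}
We shall choose integers $0=n_0<n_1<\dots$ and put $\Delta_k=P_{n_{k+1}}-P_{n_k}$ for $k\ge0$. All operator norms are taken on $X_p$.

\textbf{The case $p\le2$.} Given $n_{k-1}$, let $\lambda_k=2^{(n_{k-1}+k)/p}$ and choose $n_k$ so large that
$$\lambda_k\alpha_{n_k}(p)\le2^{-k},\qquad\|Q_{n_k}TP_{n_{k-1}}\|\le4^{-k}.$$
If $p>1$, we also require that $\|P_{n_{k-1}}TQ_{n_k}\|\le4^{-k}$. This is possible by Lemma \ref{thin}(i), since $|(Tx)_I|>\eta$ implies $|\{STx>\eta\}|\ge|I|$.

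Let $\|x\|_p\le1$. For $k\ge1$ put $A_k=\{S\Delta_kx>\lambda_k\}$, so that $|A_k|\le2^{-n_{k-1}-k}$, and define $B_k$ by \eqref{Bk}. The function $(S\Delta_kx)^p$ has integral at most $1$ and is constant on the intervals of $\cD_{n_{k+1}}$. Hence it is bounded by $2^{n_{k+1}}$, and
$$\int_{A_k}(S\Delta_kx)^p\le\int_{B_k}(Sx)^p+2^{n_{k+1}}\sum_{j\ge k+2}|A_j|\le\int_{B_k}(Sx)^p+2^{-k}.$$
Cutting $\Delta_kx$ at height $\lambda_k$, we get
$$\|T\Delta_kx\|_p^p\lesssim2^{-kp}+2^{-k}+\int_{B_k}(Sx)^p.$$
Summation and homogeneity give
\begin{equation}\label{psum}
\sum_{k\ge0}\|T\Delta_kx\|_p^p\lesssim\|x\|_p^p,\qquad x\in X_p.
\end{equation}

Let $\Gamma_k=P_{n_{k+2}}$ if $p\le1$ or $k=0$, and let $\Gamma_k=P_{n_{k+2}}-P_{n_{k-1}}$ otherwise. The operators $N_k=(\mathrm{Id}-\Gamma_k)T\Delta_k$ satisfy $\|N_k\|\le2\cdot4^{-k}$. Let $Y$ be the $\ell^p$-sum of all the spaces $\Gamma_kX_p$ and $\Delta_kX_p$. Define $\Phi\colon X_p\to Y$ and $\Psi\colon Y\to X_p$ by
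$$\Phi x=\big((\Gamma_kT\Delta_kx)_k,(2^{-k}\Delta_kx)_k\big),\qquad\Psi\big((y_k),(z_k)\big)=\sum_ky_k+\sum_k2^kN_kz_k.$$
The map $\Phi$ is bounded by \eqref{psum}. For $p\le1$ the map $\Psi$ is bounded by subadditivity of $\|\cdot\|_p^p$. For $1<p\le2$, split $\sum y_k$ according to the residue of $k$ modulo $3$. The terms in each class are disjoint, and $(\sum(Sy_k)^2)^{p/2}\le\sum(Sy_k)^p$. The second sum converges absolutely, so $\Psi$ is again bounded. Finally, $\Psi\Phi=T$, and $Y$ is isometric to a complemented subspace of $Z_p$.

\textbf{The case $p>2$.} Put $\delta_0=1$. Suppose that $n_{k-1}$ and $\delta_{k-1}$ have been chosen. The functions $STz$, with $z$ in the unit ball of the finite-dimensional space $P_{n_{k-1}}X_p$, have a common majorant in $L^p$. So there is $0<\delta_k\le\delta_{k-1}/2$ such that
$$\|\1_ASTz\|_p\le2^{-k}\|z\|_p\quad\text{if }z\in P_{n_{k-1}}X_p\text{ and }|A|\le2\delta_k.$$
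By Lemma \ref{thin}(i), we can then choose $n_k$ so that
$$|\{STz>2^{-k}\|z\|_p\}|\le\delta_k\quad\text{for all }z\in Q_{n_k}X_p.$$

Let $Y$ be the $\ell^p$-sum of the spaces $\Delta_kX_p$. The map $\Phi x=(\Delta_kx)_k$ is bounded from $X_p$ to $Y$, since $\sum(S\Delta_kx)^p\le(Sx)^p$. Let $(z_k)\in Y$ have finitely many non-zero terms. For $k\ge1$ put $A_k=\{STz_k>2^{-k}\|z_k\|_p\}$, and define $B_k$ by \eqref{Bk}. The set $\bigcup_{j\ge k+2}A_j$ has measure at most $2\delta_{k+2}$, and $z_k\in P_{n_{k+1}}X_p$. Therefore $\|(1-\1_{B_k})STz_k\|_p\le2^{1-k}\|z_k\|_p$. It follows that
$$\Big\|\sum_{k\ge1}Tz_k\Big\|_p\le\Big\|\sum_{k\ge1}\1_{B_k}STz_k\Big\|_p+\sum_{k\ge1}2^{1-k}\|z_k\|_p\lesssim\Big(\sum_{k\ge1}\|z_k\|_p^p\Big)^{1/p}.$$
Thus $\Psi((z_k))=\sum_{k\ge0}Tz_k$ is bounded from $Y$ to $X_p$, and $\Psi\Phi=T$.
\end{proof}

The three theorems of the introduction follow by combining these results.

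\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{interp}, every $p\in[q,r)$ is regular. The three cases exclude each other, as one sees at any $p\ne2$ from the properties of $Z_p$.

Suppose that $T$ is thick. Then (iii) holds by Theorem \ref{thick}. There is an admissible sequence, necessarily bounded in $X_r$, whose image tends to zero coordinatewise but not in $X_q$. So $T\colon X_r\to X_q$ is not compact.

Suppose that $T$ is thin. If $x=Q_nx$ and $\|x\|_r\le1$, cutting at height $\lambda$ gives
$$\|Tx\|_q^q\le(\lambda\alpha_n(q))^q+M^q\lambda^{q-r}.$$
By Lemma \ref{thin}(ii), $TQ_n\to0$ in norm as operators from $X_r$ to $X_q$. Hence $T\colon X_r\to X_q$ is compact. If $T$ is non-compact on $X_p$ for every $p\in(q,r)$, then (ii) holds by Propositions \ref{ellp} and \ref{factor}. Otherwise $T$ is compact on $X_s$ for some $s\in(q,r)$. For any bounded sequence $x_n=Q_nx_n$ in $X_s$, the sequence $(Tx_n)$ is then relatively compact, and $STx_n\to0$ in measure by Lemma \ref{thin}(i). So $\|Tx_n\|_s\to0$, which means that $TQ_n\to0$ in norm on $X_s$. Lemma \ref{interp}, applied to the pairs $(q,s)$ and $(s,r)$, gives the same on every $X_p$ with $q<p<r$. Thus (i) holds.
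\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
Take $q=p$; this exponent is regular. A thick operator fixes $X_p$ by Theorem \ref{thick}, and a thin one factors through $Z_p$ by Proposition \ref{factor}. In the first case the operator fixes both $\ell^p$ and $\ell^2$. In the second case every infinite-dimensional space that it fixes contains $\ell^p$, so it fixes neither $\ell^2$ nor $X_p$. This proves the dichotomy, part (a) and the first claim of (b).

Thinness is equivalent to $\alpha_n(p)\to0$, and is therefore preserved by sums and norm limits. Factorization through $Z_p$ is preserved by composition on either side. This completes (b). For (c), apply the dichotomy to a projection onto the subspace. If the projection factors through $Z_p$, then so does the identity of its range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The exponent $1$ is regular and larger than $q$. The three alternatives follow from Theorem \ref{thick} and Propositions \ref{ellp} and \ref{factor}. In both non-compact cases $T$ fixes a copy of $\ell^1$, so it is neither strictly singular nor weakly compact.
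\end{proof}

\section{Some comments}

For concrete operators, case (iii) is easy to recognize. Consider the algebra generated by all $C_\varphi$, all $T_g$ with $g\in BMOA$, and all multiplications $M_uf=uf$ with $u\in H^\infty$. Each of its elements can be written as
\begin{equation}\label{form}
L=\sum_{j=1}^NM_{u_j}C_{\varphi_j}+W.
\end{equation}
Here $N\ge0$, the maps $\varphi_j$ are distinct, no $u_j$ vanishes identically, and $W$ is a finite sum of products that each contain a factor $T_g$. Write $E_\varphi=\{\zeta\in\T:|\varphi(\zeta)|=1\}$, using radial limits.

\begin{corollary}\label{algebra}
Let $0<p<\infty$ and let $L$ be as in \eqref{form}. If $m(E_{\varphi_j})>0$ for some $j$, then $L\colon H^p\to H^p$ fixes a copy of $H^p$. Otherwise $L$ factors through $Z_p$, and it either is compact or fixes a copy of $\ell^p$.
\end{corollary}
\begin{proof}
Choose $q<\min(p,1)$ and $r>\max(p,2)$. By the results of Section 3, it suffices to decide whether $L\colon H^r\to H^q$ is compact.

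We have $\|T_gf\|_1\le C\|f\|_2\|g\|_2$ by \cite{AC}, and $T_g$ is compact on $H^2$ when $g$ is a polynomial. Hence every $T_g$ with $g\in H^2$ is compact from $H^2$ to $H^1$, and so is $W$. The same is true of $C_\varphi$ if $m(E_\varphi)=0$. Indeed, if $f_n\to0$ weakly in $H^2$, then $(f_n\circ\varphi)$ is bounded in $L^2(\T)$ and tends to zero almost everywhere. This settles the second case.

In the first case, put $f_k=(L-W)z^k=\sum_ju_j\varphi_j^k$. For $j\ne l$ we have $\varphi_j\overline{\varphi_l}\ne1$ almost everywhere on $\T$, since equality at a point forces $\varphi_j=\varphi_l$ there. By bounded convergence,
$$\lim_{n\to\infty}\frac1n\sum_{k=1}^n\|f_k\|_2^2=\sum_{j=1}^N\int_{E_{\varphi_j}}|u_j|^2\,dm>0.$$
The functions $f_k$ are uniformly bounded, so they do not tend to zero in $H^q$ either. They do tend to zero pointwise in $\D$. Therefore $L-W$, and with it $L$, is not compact from $H^r$ to $H^q$.
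\end{proof}

For $L=T_g$ this contains the theorems of \cite{Mii,MNST} quoted in the introduction. For $L=C_\varphi$ it extends the trichotomy of \cite{LNST} to all $0<p<\infty$, with a copy of $H^p$ in the third case.

For $1<p<\infty$, $p\ne2$, the algebra $\mathcal L(H^p)$ of bounded operators is isomorphic to $\mathcal L(L^p)$. It has $2^{\mathfrak c}$ closed ideals by a theorem of Johnson and Schechtman \cite{JS}. The operators of Theorem \ref{main} generate only three non-zero ones.

\begin{corollary}\label{ideals}
Let $T\ne0$ be as in Theorem \ref{main}, and let $1<p<r$. The closed ideal of $\mathcal L(H^p)$ generated by $T$ is the ideal of compact operators in case \textup{(i)}, the closure of the operators factoring through $\ell^p$ in case \textup{(ii)}, and $\mathcal L(H^p)$ in case \textup{(iii)}.
\end{corollary}
\begin{proof}
The first case holds because $H^p$ has a basis. In case (ii), $T$ factors through $\ell^p$, and the identity of $\ell^p$ factors through $T$ by Proposition \ref{ellp}. In case (iii) we use the fact that every subspace of $L^p$ isomorphic to $L^p$ contains a complemented copy of $L^p$ \cite[Theorem 9.1]{JMST}. Applied to the image of the fixed copy, it shows that the identity of $H^p$ factors through $T$.
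\end{proof}

\medskip

\textbf{Remark.} The endpoints cannot in general be included in Theorem \ref{main}. Let $I_n$ be pairwise disjoint dyadic intervals, and recall that $\rho_n=\sum_{I\in\cD_n}e_I$. The operator
$$x\mapsto\sum_n|I_n|^{1/q}x_{I_n}\,\rho_n$$
is bounded on $X_p$ for all $p\ge q$. On $X_q$ it is not compact, and it fixes no copy of $\ell^q$ because it factors through $\ell^2$. Similarly, if $r>2$ and $|I_n|\to0$ fast enough, then
$$x\mapsto\sum_n\Big(2^{-n}\sum_{I\in\cD_n}x_I\Big)|I_n|^{-1/r}e_{I_n}$$
is bounded on $X_q$ and $X_r$. On $X_r$ it is not compact and factors through $\ell^2$, so it fixes no copy of $\ell^r$.

\begin{thebibliography}{99}

\bibitem{AC} A.\ Aleman and J.\ A.\ Cima, \emph{An integral operator on $H^p$ and Hardy's inequality}, J.\ Anal.\ Math.\ \textbf{85} (2001), 157--176.

\bibitem{AS} A.\ Aleman and A.\ G.\ Siskakis, \emph{An integral operator on $H^p$}, Complex Variables Theory Appl.\ \textbf{28} (1995), 149--158.

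\bibitem{ES} P.\ Enflo and T.\ W.\ Starbird, \emph{Subspaces of $L^1$ containing $L^1$}, Studia Math.\ \textbf{65} (1979), 203--225.

\bibitem{GG} J.\ L.\ B.\ Gamlen and R.\ J.\ Gaudet, \emph{On subsequences of the Haar system in $L_p[0,1]$ $(1<p<\infty)$}, Israel J.\ Math.\ \textbf{15} (1973), 404--413.

\bibitem{HST} F.\ L.\ Hern\'andez, E.\ M.\ Semenov and P.\ Tradacete, \emph{Strictly singular operators on $L_p$ spaces and interpolation}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{138} (2010), 675--686.

\bibitem{Joh} W.\ B.\ Johnson, \emph{Operators into $L_p$ which factor through $\ell_p$}, J.\ London Math.\ Soc.\ (2) \textbf{14} (1976), 333--339.

\bibitem{JMST} W.\ B.\ Johnson, B.\ Maurey, G.\ Schechtman and L.\ Tzafriri, \emph{Symmetric structures in Banach spaces}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{19} (1979), no.\ 217.

\bibitem{JS} W.\ B.\ Johnson and G.\ Schechtman, \emph{The number of closed ideals in $L(L_p)$}, Acta Math.\ \textbf{227} (2021), 103--113.

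\bibitem{KP} M.\ I.\ Kadec and A.\ Pe{\l}czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math.\ \textbf{21} (1962), 161--176.

\bibitem{Kal} N.\ J.\ Kalton, \emph{The endomorphisms of $L_p$ $(0\le p\le1)$}, Indiana Univ.\ Math.\ J.\ \textbf{27} (1978), 353--381.

\bibitem{LMN} J.\ Laitila, S.\ Miihkinen and P.\ J.\ Nieminen, \emph{Essential norms and weak compactness of integration operators}, Arch.\ Math.\ (Basel) \textbf{97} (2011), 39--48.

\bibitem{LNST} J.\ Laitila, P.\ J.\ Nieminen, E.\ Saksman and H.-O.\ Tylli, \emph{Rigidity of composition operators on the Hardy space $H^p$}, Adv.\ Math.\ \textbf{319} (2017), 610--629; arXiv:1607.00113.

\bibitem{LiMN} M.\ Lindstr\"om, S.\ Miihkinen and P.\ J.\ Nieminen, \emph{Rigidity of weighted composition operators on $H^p$}, Ann.\ Acad.\ Sci.\ Fenn.\ Math.\ \textbf{45} (2020), 825--828.

\bibitem{Mau} B.\ Maurey, \emph{Isomorphismes entre espaces $H_1$}, Acta Math.\ \textbf{145} (1980), 79--120.

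\bibitem{Mii} S.\ Miihkinen, \emph{Strict singularity of a Volterra-type integral operator on $H^p$}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{145} (2017), 165--175; arXiv:1509.08356.

\bibitem{MNST} S.\ Miihkinen, P.\ J.\ Nieminen, E.\ Saksman and H.-O.\ Tylli, \emph{Structural rigidity of generalised Volterra operators on $H^p$}, Bull.\ Sci.\ Math.\ \textbf{148} (2018), 1--13.

\bibitem{MS} P.\ F.\ X.\ M\"uller and G.\ Schechtman, \emph{On complemented subspaces of $H^1$ and $VMO$}, Lecture Notes in Math.\ 1376, Springer, 1989, 113--125.

\bibitem{Pom} Ch.\ Pommerenke, \emph{Schlichte Funktionen und analytische Funktionen von beschr\"ankter mittlerer Oszillation}, Comment.\ Math.\ Helv.\ \textbf{52} (1977), 591--602.

\bibitem{Sar} D.\ Sarason, \emph{Weak compactness of holomorphic composition operators on $H^1$}, Lecture Notes in Math.\ 1511, Springer, 1992, 75--79.

\bibitem{SL} Y.\ Shi and S.\ Li, \emph{Fixed-copy exponent sets and strict singularity of composition operators between Hardy spaces}, preprint (2026), arXiv:2608.17663.

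\bibitem{Tri} H.\ Triebel, \emph{Function Spaces and Wavelets on Domains}, EMS Tracts in Mathematics 7, European Mathematical Society, Z\"urich, 2008.

\bibitem{Weis} L.\ Weis, \emph{On perturbations of Fredholm operators in $L_p(\mu)$-spaces}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{67} (1977), 287--292.

\bibitem{Woj} P.\ Wojtaszczyk, \emph{$H_p$-spaces, $p\le1$, and spline systems}, Studia Math.\ \textbf{77} (1984), 289--320.

\end{thebibliography}

\end{document}
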